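\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbD}{\mathbb D}
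\newcommand{\bbE}{\mathbb E}
\newcommand{\bbR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\renewcommand{\labelenumi}{(\alph{enumi})}
\numberwithin{equation}{section}

\title[Unfolding loops and 2-cycles]{Unfolding loops and 2-cycles, and the finite type classification of Jacobian algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every finite-dimensional complex Jacobian algebra deforms, in finitely many flat steps, into one whose quiver never acquires a loop or a 2-cycle under mutation. This turns mutation at an arbitrary vertex into a sequence of Fomin--Zelevinsky mutations. We use it to determine which quivers with potential, loops and 2-cycles allowed, have a cluster category with finitely many cluster-tilting objects. Equivalently, we determine the $\tau$-tilting finite Jacobian algebras. On a symmetric quiver every Jacobi-finite potential has this property. Up to mutation, the other connected examples are the Dynkin quivers, two infinite series, one family of rank at most four, and four exceptional cases.
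\end{abstract}

\maketitle

\section{Introduction and Results}

A basic theorem of cluster theory says that a quiver without loops and 2-cycles has finitely many clusters precisely when it is mutation equivalent to a union of Dynkin quivers \cite{FZ}. Its categorical counterpart concerns the 2-Calabi--Yau (2-CY) category associated by Amiot \cite{Am} to a quiver with potential $(Q,W)$ whose Jacobian algebra is finite-dimensional. Suppose that $W$ is non-degenerate, so that no iterated mutation has loops or 2-cycles \cite{DWZ}. Then this category has finitely many cluster-tilting objects precisely in Dynkin type. See \cite{BIRSc,GLS}, and \cite{HY} for a recent and more extensive treatment.

Cluster-tilting objects can be mutated whether or not their quivers have loops and 2-cycles \cite{IY}, but the Fomin--Zelevinsky rule no longer describes the result. Bertani-{\O}kland and Oppermann \cite{BO} recovered such a description, under some further conditions, for categories having a Galois covering without loops and 2-cycles. They also described the 2-CY tilted algebras of standard algebraic categories with finitely many indecomposables, building on \cite{BIKR}; see also \cite{BPR}. A covering is an extra hypothesis, however. Moreover, once loops and 2-cycles are allowed, having finitely many indecomposables is much stronger than having finitely many cluster-tilting objects. For instance, the second condition holds for the categories attached to threefold flops \cite{Au}.

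In this paper we remove the covering hypothesis and solve the finite type problem in the second sense. We work with an arbitrary Jacobi-finite quiver with potential over $\mathbb C$. The role of the covering is taken by a deformation of the potential, which we call an \emph{unfolding}.

First, we prove that an unfolding always exists (Theorem~\ref{thm.unfold}). It attaches to each cluster-tilting object a quiver $\wt Q$ without loops and 2-cycles, whose vertices are labelled by dimension vectors of $Q$. A vertex with loops splits into several vertices. A 2-cycle gives rise to new vertices, whose labels involve both of its ends.

Second, we show that mutation at any vertex of $Q$ becomes Fomin--Zelevinsky mutation at its fibre in $\wt Q$ (Theorem~\ref{thm.rule}). The labelled quiver determines $Q$, including its loops and 2-cycles (Proposition~\ref{prop.quiver}). So one finite piece of combinatorial data determines the quivers of all iterated mutations.

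Finally, we prove that there are finitely many cluster-tilting objects if and only if $\wt Q$ is mutation equivalent to a union of Dynkin quivers (Theorem~\ref{thm.criterion}), and we determine when this happens (Theorem~\ref{thm.list}). It always happens if $Q$ is symmetric; we do not classify the potentials on symmetric quivers further. For all other quivers the answer is a short list. It contains the algebras of \cite{BO}, and also three further exceptional algebras with four, five and six vertices.

Perturbing a potential so that its critical points separate is the classical idea of Morsification. For flops it underlies Toda's dimension formula \cite{To} and the semisimple deformations of contraction algebras studied in \cite{Bi,KP}; see \cite{Da} for related invariants of Jacobian algebras. Those algebras have symmetric quivers, which is the case where $\wt Q$ has no arrows. Potentials on one vertex and their relation to flops are the subject of \cite{BW1,BW2}. Our lifting of silting objects follows Rickard's method \cite{Ri}; compare \cite{Ei}. We also use the theorem of Kontsevich--Soibelman and Van den Bergh that recovers a potential from a Calabi--Yau structure.

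Section~\ref{sec.background} collects the known results that we need. Section~\ref{sec.deform} studies a single deformation. Section~\ref{sec.unfold} constructs unfoldings and derives the mutation rule. Section~\ref{sec.finite} contains the classification, with one normal form computation deferred to the Appendix.

\section{Background}\label{sec.background}

\subsection{Conventions}
The ground field is $k=\mathbb C$. Modules are right modules, quivers are finite, and paths are composed from left to right. A \emph{2-cycle} joins two distinct vertices. We write $b_{ij}$ for the number of arrows $i\to j$ minus the number of arrows $j\to i$, and call a quiver \emph{symmetric} if all $b_{ij}$ vanish. We put $[x]_+=\max(x,0)$. In a quotient of a morphism space, $[T]$ denotes the ideal of maps factoring through $\add T$.

\subsection{Quivers with potentials}\label{sec.QP}
A \emph{QP} is a quiver $Q$ with a possibly infinite linear combination $W$ of cycles of length at least three. Its cyclic derivatives satisfy
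\begin{equation}\label{eq.syzygy}
 \sum_{c\in Q_1}[c,\partial_cW]=0 .
\end{equation}
The \emph{Ginzburg algebra} $\Gamma=\Gamma(Q,W)$ is the completed graded path algebra on the arrows $c$ in degree $0$, reversed arrows $c^*$ in degree $-1$, and loops $t_i$ in degree $-2$. Its differential is given by $dc^*=\partial_cW$ and $dt_i=e_i(\sum_c[c,c^*])e_i$. The \emph{Jacobian algebra} is $\Lambda=H^0\Gamma$. All our QPs are \emph{Jacobi-finite}, that is, $\dim\Lambda<\infty$. Such a potential becomes a finite sum after a change of variables \cite{HZ}, and this does not change $\Gamma$ up to isomorphism.

For $I\subseteq Q_0$ let $\Lambda_I$ be the quotient of $\Lambda$ by the idempotents outside $I$. It is the Jacobian algebra of the restriction of $W$ to the full subquiver $Q|_I$.

Let $\per\Gamma$ be the perfect derived category, and let $\fd\Gamma$ consist of the dg modules with finite-dimensional total cohomology. By \cite{Am,KY}, the category $\per\Gamma$ is Hom-finite and contains $\fd\Gamma$, the latter is 3-CY, and the \emph{cluster category} $\cC=\per\Gamma/\fd\Gamma$ is Hom-finite and 2-CY.

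\subsection{Recognizing Ginzburg algebras}
Call a dg algebra $A$ \emph{admissible} if $H^jA$ is zero for $j>0$ and finite-dimensional for all $j$, and the dg category $\fd A$ is proper and has a right 3-CY structure in the sense of \cite{BD}. Jacobi-finite Ginzburg algebras are admissible \cite{VdB,KL}. The converse is a combination of known results.

\begin{proposition}\label{prop.recognize}
If $A$ is admissible, there are a Jacobi-finite QP $(Q,W)$ and a dg Morita equivalence $\per A\simeq\per\Gamma(Q,W)$ taking $\add A$ to $\add\Gamma(Q,W)$.
\end{proposition}

\begin{proof}
We may assume that $H^0A$ is basic. Let $S$ be the sum of its simple modules and put $E=\REnd(S)$. The CY structure gives $E$ a cyclic minimal model. This model is encoded by a QP, whose Ginzburg algebra is the Koszul dual of $E$; see \cite{KS1}, \cite[Section~8.1]{KS2} and \cite{VdB}.

The Koszul dual of $E$ is also $A$, by the following standard argument (compare \cite{Bo}). The graded dual $DA$ is the homotopy colimit of its truncations $\tau_{\le m}DA$, which lie in the thick subcategory generated by $S$. The functor $\RHom(S,-)$ preserves this colimit for degree reasons. Hence it identifies $A\simeq\REnd(DA)$ with the derived endomorphism algebra of $\RHom(S,DA)$, which is the sum of the simple $E$-modules.
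\end{proof}

\subsection{Silting objects and mutation}
We follow \cite{AI,BY}. An object $T$ of $\per\Gamma$ is \emph{presilting} if $\Hom(T,T[j])=0$ for $j>0$, and \emph{silting} if it also generates $\per\Gamma$. In that case every object lies in $\add T[-l]*\dots*\add T[l]$ for some $l$.

Let $T=\bigoplus_iT_i$ be a basic silting object. The dg algebra $\REnd(T)$ is Morita equivalent to $\Gamma$, and so it is admissible. It therefore comes from a QP $(Q_T,W_T)$, with Jacobian algebra $\Lambda_T=\End(T)$. We regard $\Lambda_T$-modules, in particular the simple modules $S_i$, as objects of $\fd\Gamma$. The image of $T$ in $\cC$ is a cluster-tilting object with endomorphism algebra $\Lambda_T$.

Let $T=T_m\oplus T_f$ be silting, and let $T_m^*$ be the cone of a left $\add T_f$-approximation of $T_m$. Then $T_m^*\oplus T_f$ is silting. If $T$ is basic, $T_m=T_i$, and the approximation is minimal, this is the \emph{left mutation} $\mu_iT$. Right mutation is defined dually, and both induce the mutation of \cite{IY} in $\cC$. We say that $(Q_T,W_T)$ is \emph{mutation equivalent} to $(Q,W)$ if $T$ is an iterated mutation of $\Gamma$. If no $Q_T$ has loops or 2-cycles, then mutation acts on quivers by the Fomin--Zelevinsky rule \cite{BIRSc}.

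The classes $[T_i]$ and $\eps_i=[S_i]$ are dual bases of $K_0(\per\Gamma)$ and $K_0(\fd\Gamma)$. Thus we view elements of $K_0(\per\Gamma)_\bbR$ as linear forms on $K_0(\fd\Gamma)$. Let $\langle-,-\rangle$ be minus the Euler form of $\fd\Gamma$, so that $\langle\eps_i,\eps_j\rangle=b_{ij}$. The kernel of $K_0(\per\Gamma)_\bbR\to K_0(\cC)_\bbR$ is
\[
 Z(\Gamma)=\{\langle\beta,-\rangle \mid \beta\in K_0(\fd\Gamma)_\bbR\}.
\]

\subsection{The fan of a silting object}
Write $T\ge U$ if $\Hom(T,U[j])=0$ for $j>0$. A silting object $U$ is \emph{two-term} with respect to $T$ if $T\ge U\ge T[1]$. Basic two-term objects correspond bijectively to basic cluster-tilting objects of $\cC$, and to basic support $\tau$-tilting $\Lambda_T$-modules \cite{AIR,BY}. We call $(Q,W)$ \emph{cluster-finite} if there are finitely many of them. They are then all connected by mutations \cite{AIR}. If $U$ is two-term and the class of its $i$-th simple module is non-negative in the basis $(\eps_j)$ of $T$, then $\mu_iU$ is again two-term \cite{BY}.

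The \emph{cone} of $U$ is spanned by the classes of its summands. The cones of the basic two-term objects are distinct, and they are the maximal cones of a simplicial fan $\Sigma(T)$. This fan is complete in the cluster-finite case \cite{DIJ}. We denote its support by $|\Sigma(T)|$.

\begin{lemma}\label{lem.kronecker}
If $Q_T$ has two arrows $i\to j$ with $i\ne j$, then $|\Sigma(T)|$ contains no $\theta$ with $\theta(\eps_i)=-\theta(\eps_j)>0$.
\end{lemma}

\begin{proof}
There are infinitely many modules of length two with top $S_i$ and socle $S_j$, and all are $\theta$-stable. But for $\theta\in|\Sigma(T)|$ the $\theta$-semistable modules form the module category of a finite-dimensional algebra \cite{BST,Yu}, which has only finitely many simple objects.
\end{proof}

\begin{lemma}\label{lem.DK}
Suppose that no silting object has loops or 2-cycles. If $|\Sigma(T)|$ contains $Z(\Gamma)$, then so does $|\Sigma(\mu_iT)|$.
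\end{lemma}

\begin{proof}
By \cite[Section~3]{DK}, the two fans are related by a piecewise linear bijection. Each of its two linear pieces fixes $[T_j]$ for $j\ne i$ and rewrites $[T_i]$ by means of an exchange triangle in $\cC$. So the bijection commutes with the projection to $K_0(\cC)_\bbR$, and it maps $Z(\Gamma)$ onto itself.
\end{proof}

\section{Deforming the potential}\label{sec.deform}

In this section we add small quadratic terms to a potential and follow the silting objects through the deformation.

\begin{setup}\label{setup}
Let $(Q,W)$ be Jacobi-finite, with $W$ a finite sum, and let $\Gamma=\Gamma(Q,W)$. Put $\cO=k[[s]]$ and let $K$ be an algebraic closure of $k((s))$. Let $V$ be a linear combination of closed paths of length two with coefficients in $sk[s]$. Let $A$ be the graded algebra $\Gamma[[s]]$ with the differential defined by $W+V$. Then $A/sA=\Gamma$, and we put $\wt\Gamma=A\otimes_\cO K$.
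\end{setup}

The field $K$ is algebraically closed of characteristic zero and has the cardinality of $\mathbb C$. So it is isomorphic to $\mathbb C$, and Section~\ref{sec.background} applies over $K$.

By homological perturbation, $A$ is homotopy equivalent to a complex with terms $H^j(\Gamma)[[s]]$. Hence, for $X,Y\in\per A$, each $\Hom(X,Y[j])$ is a finitely generated $\cO$-module. Writing $X_0=X\otimes^L_\cO k$, we have exact sequences
\begin{equation}\label{eq.uct}
0\to\Hom(X,Y[j])/s\to\Hom(X_0,Y_0[j])\to\Hom(X,Y[j+1])\xrightarrow{\ s\ }\Hom(X,Y[j+1]).
\end{equation}
Together with Nakayama's lemma, this has three consequences. If $\Hom(X_0,Y_0[j])=0$, then $\Hom(X,Y[j])=0$. If $\Hom(X_0,Y_0[1])=0$, then every map $X_0\to Y_0$ lifts to a map $X\to Y$. If $X_0=0$, then $X=0$.

\subsection{The generic fibre}

\begin{proposition}\label{prop.generic}
The dg algebra $\wt\Gamma$ is admissible. For finite-dimensional $H^0\wt\Gamma$-modules $M$ and $N$ we have
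\[
 \langle M,N\rangle=\sum_{i,j\in Q_0}b_{ij}\,\dim(Me_i)\,\dim(Ne_j).
\]
\end{proposition}

\begin{proof}
The conditions on the cohomology have just been checked. Let $G$ be the uncompleted Ginzburg algebra of $W+V$ over $\cO$. We claim that $A\otimes^L_GA\to A$ is a quasi-isomorphism.

As a graded algebra, $G$ is the tensor algebra over $R=\cO^{Q_0}$ of the bimodule $U$ spanned by the $c$, $c^*$ and $t_i$. So it has the bimodule resolution
\begin{equation}\label{eq.res}
 0\to G\otimes_RU\otimes_RG\to G\otimes_RG\to G\to0 .
\end{equation}
Thus $A\otimes^L_GA$ is a finite iterated cone of shifts of complexes $Ae_i\otimes_\cO e_jA$, and its cohomology modules are finitely generated over $\cO$. It therefore suffices to prove the claim modulo $s$.

Put $G_0=G/sG$. If $Y$ is a simple left $\Lambda$-module, then $\Gamma\otimes^L_{G_0}Y\to Y$ is a quasi-isomorphism by \eqref{eq.res}. Indeed, every non-trivial path has a unique last arrow, so multiplication identifies $\Gamma\otimes_RU$ with the arrow ideal of $\Gamma$. The same then holds for all $Y$ with finite-dimensional cohomology. It holds for $Y=\Gamma$ by truncation, since the tensor product preserves upper bounds on cohomological degrees. This proves the claim.

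By the claim, restriction embeds $\fd\wt\Gamma$ as a full dg subcategory of $\fd(G\otimes_\cO K)$. The Ginzburg algebra $G\otimes_\cO K$ is smooth and has a left 3-CY structure \cite{Ke,Ye}. So its category of finite-dimensional modules is proper and has a right 3-CY structure \cite{BD}, and full subcategories inherit both properties.

Finally, compute $\RHom(M,N)$ from \eqref{eq.res}. In the Euler characteristic the vertices cancel against the $t_i$, while the $c$ and $c^*$ give the stated sum.
\end{proof}

\subsection{Lifting silting objects}
A \emph{lift} of $Y\in\per\Gamma$ is an object $X\in\per A$ with $X_0\simeq Y$.

\begin{lemma}\label{lem.lift}
Let $Y\in\per\Gamma$.
\begin{enumerate}
\item If $\Hom(Y,Y[2])=0$, then $Y$ has a lift.
\item If $Y$ is presilting, then its lift is unique up to isomorphism and is presilting.
\item If $Y$ is silting, then so is its lift.
\end{enumerate}
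\end{lemma}

\begin{proof}
(a) Represent $Y$ by a finite sum of shifts of the $e_i\Gamma$, twisted by a matrix $\delta$ of degree one with $d\delta+\delta^2=0$. Suppose that $\delta$ has been lifted to $A$ so that $d\delta+\delta^2\equiv s^m\omega$ modulo $s^{m+1}$. Applying $d+[\delta,-]$ shows that $\omega$ is a 2-cocycle in the endomorphism complex of $Y$. It is the boundary of some $\eta$, and $\delta-s^m\eta$ solves the equation modulo $s^{m+1}$. This process converges $s$-adically. The limit is strictly triangular with respect to the shifts, because $A$ lies in non-positive degrees. Hence it defines a perfect module.

(b) A lift is presilting by \eqref{eq.uct}. Given two lifts, the identity of $Y$ lifts to a map between them. Its cone vanishes modulo $s$, and hence vanishes.

(c) Let $X$ be the lift of $Y$, and let $X'\in\per A$. After a shift, $X'_0$ lies in $\add Y*\dots*\add Y[l]$. Choose a map $Y'\to X'_0$ with $Y'\in\add Y$ and with cone in $\add Y[1]*\dots*\add Y[l]$. The lift of $Y'$ lies in $\add X$ by (b), and the map lifts because $\Hom(Y,X'_0[1])=0$. Replace $X'$ by the cone of the lifted map. After at most $l+1$ such steps we reach an object which vanishes modulo $s$, and hence vanishes. So $X$ generates $\per A$.
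\end{proof}

\begin{construction}\label{cons}
For a presilting object $Y\in\per\Gamma$ with lift $X$, put $\Phi Y=X\otimes_\cO K\in\per\wt\Gamma$.
\end{construction}

\begin{proposition}\label{prop.Phi}
The map $\Phi$ has the following properties. In \textup{(c)} and \textup{(d)}, $T=T_m\oplus T_f$ is any silting object.
\begin{enumerate}
\item It is additive, commutes with the shift, and preserves presilting objects, silting objects and the relation $\ge$.
\item It induces a linear map $\Phi\colon K_0(\per\Gamma)\to K_0(\per\wt\Gamma)$. The adjoint $\pi\colon K_0(\fd\wt\Gamma)\to K_0(\fd\Gamma)$ preserves $\langle-,-\rangle$.
\item The object $\Phi T_m^*$ is the cone of a left $\add\Phi T_f$-approximation of $\Phi T_m$.
\item For $Y,Y'\in\add T$, the spaces $\Hom(Y,Y')/[T_f]$ and $\Hom(\Phi Y,\Phi Y')/[\Phi T_f]$ have the same dimension. For $Y=Y'$ they are the special and the generic fibre of an $\cO$-algebra which is free of finite rank.
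\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from Lemma~\ref{lem.lift} and \eqref{eq.uct}.

(b) Send $[e_i\Gamma]$ to $[e_i\wt\Gamma]$. The construction of lifts shows that $[Y]$ is sent to $[\Phi Y]$. The adjoint takes a module $M$ to $(\dim Me_i)_i$, so Proposition~\ref{prop.generic} applies.

(c) Lift the approximation $T_m\to E$. The cone of the lifted map is the lift of $T_m^*$, so there is a triangle $\Phi T_m\to\Phi E\to\Phi T_m^*\to\Phi T_m[1]$. Its first map is an approximation because $\Hom(\Phi T_m^*,\Phi T_f[1])=0$.

(d) Let $X=X_m\oplus X_f$ be the lift of $T$, and put $B=\End(X)/[X_f]$. The formation of $B$ commutes with base change to $K$, and also to $k$ by \eqref{eq.uct}. So it suffices to show that $B$ is free over $\cO$.

Consider $P=B/sB$ as a module over $\End(T)$, and hence as an object of $\fd\Gamma\subseteq\per\Gamma$. The modules annihilated by $[T_f]$ are closed under extensions, and $P$ is projective among them. Therefore $\Hom(P,P[1])=0$. By the 3-CY property, $\Hom(P,P[2])=0$. So $P$ has a lift $X'$.

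The complex $\RHom(T,P)$ is concentrated in degree zero. By \eqref{eq.uct}, the module $N=\Hom(X,X')$ is free over $\cO$, satisfies $N/sN=P$, and is annihilated by $[X_f]$. A lift of $1\in P$ gives a map $B\to N$ which is bijective modulo $s$. It is surjective by Nakayama's lemma. It splits over $\cO$, so its kernel vanishes modulo $s$ and is zero.
\end{proof}

\subsection{Creating a simple module}

\begin{lemma}\label{lem.new}
If $Q$ has a loop or a 2-cycle, then $V$ can be chosen so that $H^0\wt\Gamma$ has more simple modules than $\Lambda$.
\end{lemma}

\begin{proof}
The relations $\partial_c(W+V)$ have no constant terms, so each vertex of $Q$ still gives a simple module. We construct one more.

Suppose that $x$ is a loop at $i$. Let $M$ be the representation with $\cO$ at $i$, on which $x$ acts by $s$ and all other arrows act by zero. For each loop $c$ at $i$, the element $\partial_cW$ acts by $s^2\lambda_c$ for some $\lambda_c\in k[s]$. Put
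\[
 V=-s\Big(\tfrac12\lambda_xx^2+\sum_{c\ne x}\lambda_c\,cx\Big).
\]

Suppose instead that there are no loops, and let $a\colon i\to j$ and $b\colon j\to i$ form a 2-cycle. Let $M$ have $\cO$ at $i$ and at $j$, with $a$ and $b$ acting by $s$ and all other arrows by zero. For each arrow $c$ between $i$ and $j$, define $\lambda_c$ as before. By \eqref{eq.syzygy} we have $\lambda_a=\lambda_b$. Put
\[
 V=-s\Big(\sum_{c\colon i\to j}\lambda_c\,cb+\sum_{c\colon j\to i,\ c\ne b}\lambda_c\,ac\Big).
\]

In both cases every $\partial_c(W+V)$ acts on $M$ by zero. Infinite sums of paths act on $M$, since the arrows act by multiples of $s$. So $M$ is an $H^0A$-module. The module $M\otimes_\cO K$ is simple, and some arrow acts on it non-trivially.
\end{proof}

\section{Unfolding loops and 2-cycles}\label{sec.unfold}

We now iterate Construction~\ref{cons}. From here on, $\wt\Gamma$ and $\Phi$ refer to the end result.

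\begin{definition}
An \emph{unfolding} of $(Q,W)$ consists of an admissible dg algebra $\wt\Gamma$ and a map $\Phi$ from presilting objects of $\per\Gamma(Q,W)$ to those of $\per\wt\Gamma$, such that
\begin{enumerate}
\item $\Phi$ is a finite composition of dg Morita equivalences and of maps as in Construction~\ref{cons};
\item no silting object of $\per\wt\Gamma$ has loops or 2-cycles in its quiver.
\end{enumerate}
\end{definition}

Proposition~\ref{prop.Phi} holds for unfoldings, provided that the single flat deformation in (d) is replaced by a finite chain of them.

\begin{theorem}[Existence of unfoldings]\label{thm.unfold}
Every Jacobi-finite QP has an unfolding. In particular, every finite-dimensional Jacobian algebra deforms, in finitely many flat steps, to an algebra Morita equivalent to the Jacobian algebra of a non-degenerate QP.
\end{theorem}

\begin{proof}
For an admissible dg algebra $\Gamma$, let $n$ be the rank of $K_0(\per\Gamma)$ and let $h=\dim HH_0(\Gamma)$. Both numbers are invariant under dg Morita equivalence. Since $\Gamma$ has no positive cohomology, $HH_0(\Gamma)=\Lambda/[\Lambda,\Lambda]$ for $\Lambda=H^0\Gamma$. The characters of the $n$ simple modules are linearly independent, so $n\le h$.

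Suppose that some silting object $T$ has a loop or a 2-cycle. Pass to $(Q_T,W_T)$, make the potential a finite sum, and deform it as in Lemma~\ref{lem.new}. The result is admissible, and $n$ has increased. On the other hand, $h$ has not increased: its old and new values are the dimensions of the special and the generic fibre of the finitely generated $\cO$-module $H^0A/[H^0A,H^0A]$. So the process stops after at most $h-n$ steps. The last assertion is Proposition~\ref{prop.Phi}(d) with $T_f=0$.
\end{proof}

\subsection{The labelled quiver}
Fix an unfolding; no uniqueness will be needed. Let $T=\bigoplus_iT_i$ be a basic silting object, and write $Q=Q_T$ and $\Lambda=\Lambda_T$. Let $\wt T=\bigoplus_u\wt T_u$ be the basic silting object with the same summands as $\Phi T$. Denote its quiver by $\wt Q$ and its endomorphism algebra by $\wt\Lambda$. Decompose
\[
 \Phi T_i=\bigoplus_u\wt T_u^{\,d_{ui}} .
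\]
The \emph{label} of the vertex $u$ of $\wt Q$ is $d_u=\pi[S_u]=\sum_id_{ui}\eps_i$. It is a non-zero vector with non-negative entries. For $I\subseteq Q_0$ put $\wt I=\{u\mid\supp d_u\subseteq I\}$. The \emph{fibre} of a vertex $i$ is $F_i=\wt{\{i\}}$.

\begin{proposition}\label{prop.cartan}
With this notation the following hold.
\begin{enumerate}
\item The number of arrows $u\to v$ in $\wt Q$ is $[\langle d_u,d_v\rangle]_+$.
\item For $i,j\in I$ we have $\dim e_i\Lambda_Ie_j=\sum_{u,v\in\wt I}d_{ui}\,d_{vj}\dim e_u\wt\Lambda_{\wt I}\,e_v$.
\item The support of each label lies in a strongly connected component of $Q$.
\item If $Q|_I$ is symmetric, then $\wt Q|_{\wt I}$ has no arrows, and
\begin{equation}\label{eq.cartan}
 \dim e_i\Lambda_Ie_j=\sum_{u\in\wt I}d_{ui}\,d_{uj}.
\end{equation}
In particular, every fibre is non-empty and contains no arrows.
\end{enumerate}
\end{proposition}

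\begin{proof}
Parts (a) and (b) restate parts (b) and (d) of Proposition~\ref{prop.Phi}, using that $\wt Q$ has no loops or 2-cycles. If $i,j\in\supp d_u$, then (b) shows that $e_i\Lambda e_j$ and $e_j\Lambda e_i$ are both non-zero. This gives (c). Part (d) follows from (a) and (b).
\end{proof}

\subsection{The mutation rule}

\begin{theorem}[Mutation at an arbitrary vertex]\label{thm.rule}
Let $i$ be a vertex of $Q$, and put $r=\sum_{u\in F_i}d_{ui}^2$.
\begin{enumerate}
\item The object $\wt{\mu_iT}$ is obtained from $\wt T$ by one left mutation at each vertex of $F_i$, in any order. Its quiver is obtained from $\wt Q$ by the corresponding Fomin--Zelevinsky mutations.
\item As elements of $K_0(\fd\Gamma)$, the new labels are
\[
 d'_u=-d_u\quad(u\in F_i),\qquad d'_v=d_v+r\,[\langle d_v,\eps_i\rangle]_+\,\eps_i\quad(v\notin F_i).
\]
\item The simple modules of $\mu_iT$ have classes $\eps_i'=-\eps_i$ and $\eps'_j=\eps_j+c_j\eps_i$ for $j\neq i$. The integer $c_j$ is the largest ratio $x/y$ among the new labels of the form $x\eps_i+y\eps_j$ with $y>0$.
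\end{enumerate}
\end{theorem}

\begin{proof}
Let $T_f=\bigoplus_{j\ne i}T_j$. The indecomposable summands of $\Phi T_f$ are the $\wt T_v$ with $v\notin F_i$. For $u\in F_i$, the minimal left approximation of $\wt T_u$ by the other summands of $\wt T$ is given by the arrows ending in $u$. None of these starts in $F_i$, so it is also a left $\add\Phi T_f$-approximation. Mutation at another vertex of $F_i$ does not change the arrows at $u$. Now (a) follows from Proposition~\ref{prop.Phi}(c).

Passing to dual bases, the new simple modules over $\wt\Gamma$ have classes $-[S_u]$ for $u\in F_i$, and $[S_v]+\sum_{u\in F_i}[\langle d_v,d_u\rangle]_+[S_u]$ for $v\notin F_i$. Applying $\pi$ gives (b).

Let $c_j$ be the multiplicity of $T_j$ in the minimal left $\add T_f$-approximation of $T_i$. Dual bases again give the formulas in (c). A label $x\eps_i+y\eps_j=y\eps'_j+(yc_j-x)\eps'_i$ has non-negative entries in the new basis, so $x/y\le c_j$. Equality holds on the new fibre of $j$, which is non-empty.
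\end{proof}

The factor $r$ plays the role of the degree of an exchange polynomial in a generalized cluster algebra \cite{CS}. To complete the rule, we show how to read off $Q$ from the labels.

\begin{proposition}\label{prop.quiver}
The quiver $Q$ is determined as follows.
\begin{enumerate}
\item If some $u\in F_i$ has $d_{ui}\ge2$, there are exactly two loops at $i$. Otherwise there is one loop if $|F_i|\ge2$, and none if $|F_i|=1$.
\item For $i\ne j$, the number of arrows $i\to j$ is $[\langle\eps_i,\eps_j\rangle]_++1$ if some label has support $\{i,j\}$, and $[\langle\eps_i,\eps_j\rangle]_+$ otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The local algebra $\Lambda_{\{i\}}$ deforms in flat steps to $\prod_{u\in F_i}M_{d_{ui}}(k)$. Being generated by one element passes to the generic fibre, and commutativity passes to the special fibre. By \cite{BW1}, a finite-dimensional local Jacobian algebra has at most two loops, and it is not commutative if it has two. The assertion follows.

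(b) We may assume that $b_{ij}\ge0$. There is an arrow $j\to i$ if and only if $e_j\Lambda_{\{i,j\}}e_i\ne0$. By Proposition~\ref{prop.cartan}(b), this holds if some label has support $\{i,j\}$. If none has, then $\wt{\{i,j\}}=F_i\cup F_j$, all arrows in this set go from $F_i$ to $F_j$, and so $e_j\Lambda_{\{i,j\}}e_i=0$.

It remains to exclude two arrows $j\to i$. For this we may replace the QP by its restriction to $\{i,j\}$, and use an unfolding of the restriction. Let $\rho_1,\dots,\rho_N$ be the rays spanned by the labels, ordered from $\eps_i$ to $\eps_j$. The form $\langle-,-\rangle$ is non-negative on $\rho_p\times\rho_q$ for $p<q$. By Theorem~\ref{thm.rule}, mutation at $i$ negates the labels on $\rho_1$ and fixes the others. This gives the same situation with the rays $\rho_2,\dots,\rho_N,-\rho_1$.

Continuing, we obtain for $1\le m<N$ a two-term silting object whose simple modules have classes on $-\rho_m$ and $\rho_{m+1}$. The cones of these objects cover the quadrant $\theta(\eps_i)\le0\le\theta(\eps_j)$. Now apply Lemma~\ref{lem.kronecker}.
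\end{proof}

\begin{example}
Consider the quiver $1\leftarrow2\rightleftarrows3\to4$, with the square of the 2-cycle as potential. It belongs to the class $\mathcal E_{8,2}$ of \cite{BO}. The algebra $\Lambda_{\{2,3\}}$ has Cartan matrix $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. By Proposition~\ref{prop.cartan}, the labelled quiver is
\[
 \eps_2\longrightarrow\eps_1\longleftarrow\eps_2+\eps_3\longrightarrow\eps_4\longleftarrow\eps_3 .
\]
So the unfolding has type $\bbA_5$, whereas the covering used in \cite{BO} has type $\bbE_8$.

Mutation at $2$ negates the label $\eps_2$ and fixes the others. The new basis is $\eps_1,\,-\eps_2,\,\eps_2+\eps_3,\,\eps_4$, and the remaining label $\eps_3$ equals $\eps'_2+\eps'_3$. Hence the new quiver has a 2-cycle between $2$ and $3$, together with arrows $1\to2$, $3\to1$ and $3\to4$. This agrees with \cite{BO}.
\end{example}

\section{Jacobian algebras of finite cluster type}\label{sec.finite}

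\subsection{Reduction to Dynkin quivers}

\begin{theorem}[Finite type criterion]\label{thm.criterion}
Let $(Q,W)$ be a Jacobi-finite QP, and choose any unfolding. Then $(Q,W)$ is cluster-finite if and only if $\wt Q$ is mutation equivalent to a disjoint union of Dynkin quivers.
\end{theorem}

\begin{proof}
Put $T=\Gamma$. If $U$ is two-term with respect to $T$, then $\wt U$ is two-term with respect to $\wt T$. The cone of $U$ consists of the forms which are non-negative on its simple modules. The labels of $\wt U$ are non-negative combinations of the classes of these modules, and they include a positive multiple of each. Therefore
\begin{equation}\label{eq.cone}
 \operatorname{cone}(U)=\Phi^{-1}(\operatorname{cone}(\wt U)).
\end{equation}
In particular, $U\mapsto\wt U$ is injective on basic two-term objects. If $\wt Q$ is mutation equivalent to a union of Dynkin quivers, then $\wt\Gamma$ is Morita equivalent to the Ginzburg algebra of that union. It is cluster-finite, and hence so is $(Q,W)$.

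Conversely, let $(Q,W)$ be cluster-finite. Then $\Sigma(T)$ is complete, so $|\Sigma(\wt T)|$ contains the image of $\Phi$. This image contains $Z(\wt\Gamma)$, because
\begin{equation}\label{eq.Z}
 \langle\beta,-\rangle=\langle\pi\beta,\pi(-)\rangle=\Phi(\langle\pi\beta,-\rangle).
\end{equation}
By Lemma~\ref{lem.DK}, the fan of every iterated left mutation of $\wt T$ contains $Z(\wt\Gamma)$.

Suppose that one of these mutations has $m\ge2$ arrows $u\to v$. The form $\theta=-\langle[S_u]+[S_v],-\rangle$ lies in $Z(\wt\Gamma)$, and takes the values $m$ on $S_u$ and $-m$ on $S_v$. This contradicts Lemma~\ref{lem.kronecker}. So no quiver in the mutation class of $\wt Q$ has multiple arrows. By \cite[Theorem~1.8]{FZ}, this class contains a union of Dynkin quivers.
\end{proof}

\begin{corollary}\label{cor.symmetric}
A Jacobi-finite QP with symmetric quiver is cluster-finite. Its fan is the arrangement of the hyperplanes $d_u^\perp$, and its Jacobian algebra deforms in flat steps to a semisimple algebra.
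\end{corollary}

\begin{proof}
The quiver $\wt Q$ has no arrows, so its fan consists of the coordinate orthants. Apply \eqref{eq.cone} and Proposition~\ref{prop.Phi}(d).
\end{proof}

Not every cluster-tilting object of the unfolding comes from one of $(Q,W)$. The next result shows that the bipartite quivers are nevertheless reached.

\begin{proposition}\label{prop.bipartite}
Every cluster-finite QP is mutation equivalent to one for which $\wt Q$ is a union of Dynkin quivers in which each vertex is a source or a sink.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm.criterion}, the cluster category of $\wt\Gamma$ has a cluster-tilting object with such a quiver. Represent it by a silting object $X=\bigoplus_vX_v$ which is two-term with respect to $\Phi\Gamma$. Ignoring isolated vertices, let $\beta$ be the sum of the classes of its simple modules at the sources minus the sum of those at the sinks. Then
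\[
 \theta=\langle\beta,-\rangle=\sum_v\deg(v)\,[X_v],
\]
where $\deg(v)$ is the number of neighbours of $v$.

By \eqref{eq.Z} and the completeness of $\Sigma(\Gamma)$, the form $\theta$ lies in the cone of $\wt U$ for some two-term object $U$. Since the cones form a fan, each $X_v$ with $\deg(v)>0$ is a summand of $\wt U$. So $X$ and $\wt U$ differ only in the factors of type $\bbA_1$ of the cluster category, and they have the same quiver. The QP $(Q_U,W_U)$ has the required property.
\end{proof}

\subsection{Blocks}
We need one more source of labels.

\begin{lemma}\label{lem.path}
Suppose that $Q|_J$ is symmetric, and that the graph formed by its 2-cycles is a path with vertex set $J$ and ends $i$ and $l$. Then some label satisfies $\{i,l\}\subseteq\supp d_u\subseteq J$.
\end{lemma}

\begin{proof}
Consider the representation with $k$ at each vertex of $J$, on which the arrows of a shortest path from $i$ to $l$ act by $1$ and all other arrows by zero. The relations of $\Lambda_J$ are combinations of paths of length at least two between equal or adjacent vertices. All such paths act by zero. Hence $e_i\Lambda_Je_l\ne0$, and \eqref{eq.cartan} applies.
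\end{proof}

\begin{definition}
A \emph{block} is a connected Jacobi-finite QP with symmetric quiver. Its \emph{weight} at a vertex $i$ is $\dim e_i\Lambda e_i$. We single out the following blocks.
\begin{itemize}
\item $L$ has one vertex $i$, one loop $x$, and potential $x^3$.
\item $B_2$ has arrows $a\colon i\to j$ and $b\colon j\to i$, and potential $(ab)^2$.
\item $B_\ell$, for $\ell\ge3$, has arrows $a$ and $b$ as above, a loop $y$ at $j$, and potential $bay+y^\ell$.
\end{itemize}
To attach a \emph{tail of length $t$} at a vertex means to add $t$ new vertices and $t$ arrows, arbitrarily oriented, which form a line starting at that vertex. The potential is left unchanged.
\end{definition}

The Jacobian algebra of $B_\ell$ is a Brauer tree algebra with Cartan matrix $\left(\begin{smallmatrix}2&1\\1&\ell\end{smallmatrix}\right)$.

\begin{lemma}\label{lem.blocks}
A block of weight $w\le3$ at a vertex $i$ has at most $w$ vertices. If $w=1$, it has no arrows. If $w=2$, it is $L$ or some $B_\ell$, up to a change of variables.
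\end{lemma}

The proof is given in the Appendix.

\subsection{The classification}

\begin{theorem}[Finite type classification]\label{thm.list}
A connected Jacobi-finite QP is cluster-finite, or equivalently has a $\tau$-tilting finite Jacobian algebra, if and only if it is mutation equivalent to a QP in the following table, up to a change of variables.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\upshape
\begin{tabular}{|c|l|c|}\hline
 & \textbf{Quiver with potential} & \textbf{Unfolding}\\ \hline
(a) & any block & no arrows\\ \hline
(b) & a Dynkin quiver & itself\\ \hline
(c) & $L$ with a tail of length $t\ge1$ & $\bbD_{t+2}$\\ \hline
(d) & $B_\ell$, $\ell\ge2$, with a tail of length $t\ge1$ at $i$ & $\bbD_{t+2}$\\ \hline
(e) & a block with a tail of length $1$ at a vertex of weight $3$ & $\bbD_4$\\ \hline
(f) & $B_2$ with tails of length $1$ at $i$ and $1$, $2$ or $3$ at $j$ & $\bbA_5$, $\bbD_6$, $\bbE_7$\\ \hline
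(g) & $B_3$ with tails of length $1$ at $i$ and at $j$ & $\bbD_6$\\ \hline
\end{tabular}
\end{center}
The last column gives $\wt Q$ up to isolated vertices, with $\bbD_3=\bbA_3$. The quivers in \textup{(e)} have at most four vertices.
\end{theorem}

\begin{proof}
We first verify the last column. By Proposition~\ref{prop.cartan}(c), each label is supported on the block or on a single other vertex, and the labels can be found from \eqref{eq.cartan}.

A vertex $v$ of a tail or of a Dynkin quiver contributes the single label $\eps_v$. In (c), (d) and (e), the block has weight $w\le3$ at the vertex $i$ where the tail is attached. So it contributes exactly $w$ labels with $d_{ui}\ne0$, and each has $d_{ui}=1$. These are joined to the first vertex of the tail and to nothing else, while the other labels of the block are isolated. In (f) and (g), the block $B_\ell$ contributes $\eps_i$, $\eps_i+\eps_j$, and $\ell-1$ copies of $\eps_j$. This gives the stated diagrams. By Theorem~\ref{thm.criterion}, all QPs in the table are cluster-finite.

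Conversely, let $(Q,W)$ be connected, cluster-finite and not symmetric. These properties depend only on $\per\Gamma$, so we may assume that $\wt Q$ is as in Proposition~\ref{prop.bipartite}. By Lemma~\ref{lem.kronecker}, $Q$ has no multiple arrows between distinct vertices. Thus two adjacent vertices are joined either by one 2-cycle or by one arrow. We call arrows of the second kind \emph{single}.

\smallskip
\noindent\textbf{Step 1: the possible labels.} Choose $u(i)\in F_i$ for each $i$. Call $i$ \emph{neutral} if $u(i)$ is isolated, and \emph{active} otherwise. By Proposition~\ref{prop.cartan}(a), a neutral vertex satisfies $\langle\eps_i,-\rangle=0$. An active vertex satisfies $d_{u(i)}=\eps_i$, because $\wt Q$ has no multiple arrows. We say that it has \emph{source type} or \emph{sink type} according to $u(i)$. Single arrows go from source type to sink type.

Let $N(u)$ be the set of neighbours of $u$ in $\wt Q$. We have
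\[
 \langle d_u,d_v\rangle=\sum_{i\text{ active}}d_{ui}\,\langle d_{u(i)},d_v\rangle .
\]
Positive terms occur only if $v$ is a sink, and negative terms only if $v$ is a source, so there is no cancellation. Hence the active vertices $i$ in $\supp d_u$ all have the same type, each has $d_{ui}=1$, and $N(u)$ is the disjoint union of the sets $N(u(i))$. There are three possibilities.

If $\supp d_u$ has no active vertex, then $u$ is isolated.

If it has one active vertex $i$, then either $u=u(i)$, or $u$ is a \emph{twin} of $u(i)$, meaning a different vertex with the same neighbours. Since $\wt Q$ is a forest, twins are leaves.

If it has several active vertices $i$, then each $u(i)$ is a leaf, for the same reason. Three of them would give a subdiagram $\wt\bbE_6$. So there are exactly two, say $i$ and $l$, and $\wt Q$ contains a line
\[
 u(i)\;-\;v\;-\;u\;-\;v'\;-\;u(l)
\]
whose ends are leaves and in which $u$ has no further neighbours. We call $u$ a \emph{bridge}. Among Dynkin diagrams, such a line occurs only in $\bbA_5$, $\bbD_6$ and $\bbE_7$. In each of these the vertex $u$ is unique, and at most one end of the line has a twin.

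\smallskip
\noindent\textbf{Step 2: the 2-cycles.} Let $H$ be the graph on $Q_0$ with one edge for each 2-cycle. By Lemma~\ref{lem.path}, an edge between an active vertex $i$ and a neutral vertex gives a twin of $u(i)$. An edge between active vertices $i$ and $l$ gives a bridge with label $\eps_i+\eps_l$.

Suppose that active vertices $i\neq l$ are not adjacent in $H$, but are joined by a path in $H$ with neutral interior. Choose a shortest such path. Both $u(i)$ and $u(l)$ have twins. If $b_{il}\ne0$, these four vertices form a cycle in the forest $\wt Q$. If $b_{il}=0$, then Lemma~\ref{lem.path} gives a bridge with twins at both ends. Neither is possible.

So the active vertices of a component of $H$ span a connected subgraph. Two edges of this subgraph with a common vertex would give two bridges in one component of $\wt Q$. Therefore a component of $H$ has at most two active vertices. If it has two, say $i$ and $l$, they are adjacent and of the same type.

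In that case the component has no neutral vertex. Otherwise some neutral vertex $j$ is adjacent to $l$, say. Then $u(l)$ has a twin, so $u(i)$ has none, and $j$ is not adjacent to $i$. Applying Lemma~\ref{lem.path} to the path $i,l,j$ gives a label whose support contains $i$ and $j$. Its vertex is a twin of $u(i)$ or a second bridge, a contradiction.

It follows that single arrows go from components of $H$ of source type to components of sink type. So no oriented cycle of $Q$ contains a single arrow. The components of $H$ are therefore the strongly connected components of $Q$, each of them is a block, and $W$ is the sum of their potentials. By Proposition~\ref{prop.cartan}(c), each label is supported in one block.

\smallskip
\noindent\textbf{Step 3: the list.} Since $Q$ is connected and not symmetric, every block has an active vertex, and the non-isolated vertices of $\wt Q$ form a connected Dynkin diagram $\Delta$. By \eqref{eq.cartan}, a block with one active vertex, of weight $w$ there, contributes exactly $w$ vertices to $\Delta$. They all have the same neighbours. If $w=1$, the block is a vertex without loops by Lemma~\ref{lem.blocks}.

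Suppose first that every block has one active vertex. If all weights are $1$, then $Q$ has underlying graph $\Delta$, which is case (b). Otherwise $\Delta$ has twins, so $\Delta=\bbD_n$ with $n\ge3$, and exactly one block has $w\ge2$. If $w=3$, then $n=4$ and we are in case (e). If $w=2$, the remaining vertices form a tail, and Lemma~\ref{lem.blocks} gives (c) or (d).

Suppose now that there is a block $\{i,l\}$ with two active vertices. Then $\Delta$ is $\bbA_5$, $\bbD_6$ or $\bbE_7$, and there is no second such block. Twins occur only for $\bbD_6$, and we may assume that they are then $u(l)$ and one other vertex $u'$. Hence all other blocks have weight $1$.

If $u'$ exists and has label $\eps_l$, then the block $\{i,l\}$ has Cartan matrix $\left(\begin{smallmatrix}2&1\\1&3\end{smallmatrix}\right)$. It is $B_3$ by Lemma~\ref{lem.blocks}, and we are in case (g). Otherwise its Cartan matrix is $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$ and it is $B_2$. The remaining vertices of $\Delta$ then form the two tails of case (f).
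\end{proof}

\begin{remark}
The QPs in (c), in (d), and in (f) with two tails of length one, represent the classes $\mathcal A_{3n,3}$, $\mathcal D_{n\ell,\ell}$ and $\mathcal E_{8,2}$ of \cite{BO}. A cluster category with finitely many indecomposables is cluster-finite, so Theorem~\ref{thm.list} applies to it without any assumption of standardness. Our arguments do use a potential and characteristic zero. We make no claim about 2-CY categories that do not come from a QP.
\end{remark}

\section{Appendix}

\subsection*{Proof of Lemma~\ref{lem.blocks}}
Choose an unfolding of the block. By \eqref{eq.cartan}, exactly $w$ labels have $d_{ui}\ne0$, and each has $d_{ui}=1$. For each vertex $l$, apply Lemma~\ref{lem.path} to a shortest path from $i$ to $l$. This gives such a label, in whose support $l$ is the unique vertex farthest from $i$. Different vertices give different labels, so there are at most $w$ vertices.

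If there is one vertex, then $\dim\Lambda=w$. For $w=1$ there are no loops. For $w=2$ there is one loop $x$, and $W$ has order three. A change of variable makes it $x^3$.

Now let $w=2$, and suppose that there is a second vertex $j$. The two labels are $\eps_i$ and $\eps_i+m\eps_j$ with $m\ge1$. By Proposition~\ref{prop.quiver}, there is no loop at $i$, and there are unique arrows $a\colon i\to j$ and $b\colon j\to i$. For mutation at $i$, the integer $c_j$ of Theorem~\ref{thm.rule} equals $1/m$. Hence $m=1$, and $\dim e_i\Lambda e_j=1$ by \eqref{eq.cartan}.

If there is no loop at $j$, then $W$ is a non-zero series in $ab$. Multiplying $a$ by a unit turns it into a power $(ab)^r$. Then $\dim e_i\Lambda e_j=r-1$, so the block is $B_2$.

Suppose that there are loops at $j$. For each of them, say $y$, we have $ay=0$ in $\Lambda$. The only quadratic relation from $i$ to $j$ is the quadratic part of $\partial_bW$. So there is exactly one loop $y$, and $bay$ occurs in $W$. Put $z=ba$. Every cycle is a cyclic word in $y$ and $z$, so after rescaling we have
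\[
 W=zy+h(y)+W_1,
\]
where $h$ has order at least three, and $W_1$ consists of cycles of length at least four which contain $z$.

Let $N$ be the smallest length occurring in $W_1$. A term $\lambda z^{N/2}$ is removed by the substitution $y\mapsto y-\lambda z^{N/2-1}$. All new terms contain $z$ and have length at least $N$, and those of length $N$ also contain $y$. A term of length $N$ containing both letters can be rotated into the form $\lambda\,yzX$, with $X$ a non-empty word. It is removed by $a\mapsto a-\lambda aX$, which fixes $h$ and creates only longer terms. Repeating this for increasing $N$ gives a convergent sequence of substitutions, and in the limit $W=zy+h(y)$.

Since the block is Jacobi-finite, $h\ne0$. Let $\ell\ge3$ be its order. A substitution $y\mapsto y\,g(y)$, with $g$ a unit, turns $h$ into $y^\ell$. Then $a\mapsto a\,g(y)^{-1}$ restores the term $zy$. So the block is $B_\ell$. \qed

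\end{document}
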